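\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^*}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Polynomial Density for Determinate Measures\\ in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a measure on $\R^d$ which is determined by its moments. The polynomials are then dense in $L^1(\mu)$, and for $d=1$ they are dense in $L^2(\mu)$ by a theorem of M.~Riesz. Berg and Thill showed that the latter fails for $d\ge2$, but for their measures the polynomials are still dense in $L^p(\mu)$ for every $p<2$. We settle the remaining range of exponents. There is an explicit determinate measure on $\R^2$ for which the polynomials are dense in no space $L^p(\mu)$ with $p>1$, and we find all the sets of exponents which can occur. We also show that the theorem about $L^1(\mu)$ cannot be improved by any prescribed weight tending to infinity, nor by any Orlicz space of superlinear growth. The measures are built from two N-extremal solutions of an indeterminate problem in one variable, and their masses are recovered from their moments by means of the reproducing kernel of that problem. For the sharpest statement we let the recurrence coefficients increase geometrically. In an appendix we answer a recent question of Berg and Szwarc about N-extremal measures.
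\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 44A60; 41A10; 42C05; 47B36.

\section{Introduction and summary of results}

Consider a non-zero positive measure $\mu$ on $\R^d$ for which all the moments
\[
s_\alpha=\int_{\R^d}x^\alpha\,\dd\mu(x),\qquad \alpha\in\mathbb N_0^d,
\]
exist. The set of these measures is denoted $\M(\R^d)$, and $\mu$ is called determinate if no other measure in $\M(\R^d)$ has the same moments. We work with real $L^p$-spaces and study the set of exponents
\[
I(\mu)=\big\{p\in[1,\infty)\colon \text{the polynomials are dense in } L^p(\mu)\big\}.
\]
Since $\mu$ is finite, $p\in I(\mu)$ implies $[1,p]\subseteq I(\mu)$.

If $\mu$ is determinate, then $1\in I(\mu)$, an observation which goes back to Naimark. Indeed, otherwise there is a function $g\ne0$ with $|g|\le1$ which is orthogonal to all polynomials, and $(1+g)\mu$ has the same moments as $\mu$.

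For $d=1$ much more is true. M.~Riesz \cite{Ri} proved that $[1,2]\subseteq I(\mu)$ for every determinate measure. Other exponents are studied in \cite{B:C}, and a survey is given in \cite{Be}.

Whether Riesz's theorem extends to several variables was asked by Challifour and Devinatz, and the question is discussed by Fuglede \cite{Fu}. Berg and Thill \cite{B:T} answered it in the negative: for $d\ge2$ there are rotation invariant determinate measures with $2\notin I(\mu)$. These measures lose the single exponent $2$ and nothing else, for they satisfy $I(\mu)=[1,2)$, see Proposition~\ref{prop:known}.

The standard criteria for determinacy in several variables also come with density for all $p<2$. Petersen \cite{Pe} showed that a measure with determinate marginals is determinate, and then $[1,2)\subseteq I(\mu)$, again by Proposition~\ref{prop:known}. The multivariate Carleman condition gives $I(\mu)=[1,\infty)$, see \cite{dJ}. Strongly determinate measures have $2\in I(\mu)$, and so do the measures which Schm\"udgen \cite{Sch} used to separate the various notions of determinacy, cf.\ \cite[Section~3]{P:S}. For later work on determinacy in several variables see \cite{Ma,K:P}.

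This leaves the question whether determinacy implies density in $L^p(\mu)$ for $1<p<2$, or at least for some $p>1$. To our knowledge it has remained undecided for every exponent in this range. Our first result gives a complete answer.

\begin{thm}\label{thm:main1}
Let $d\ge2$. A set $I\subseteq[1,\infty)$ equals $I(\mu)$ for some determinate $\mu\in\M(\R^d)$ if and only if
\[
I=[1,r],\quad 1\le r<\infty,\qquad\text{or}\qquad I=[1,r),\quad 1<r\le\infty.
\]
In particular, there is a determinate measure for which the polynomials are not dense in $L^p(\mu)$ for any $p>1$.
\end{thm}

The proof is given in Section~\ref{sec:exp}. The extreme case can be realized in closed form.

\begin{ex}\label{ex:quartic}
Put $\theta_0=1/4$ and $\theta_n=\pi n/\sinh(\pi n)$ for $n\ge1$. The measure
\[
\mu=\sum_{j=1,3,5,\ldots}\ \sum_{k=0,2,4,\ldots}\frac{\theta_j\theta_k}{(1+j^8+k^8)^2}\,\delta_{(j^4+k^4,\,j^8+k^8)}
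\]
on $\R^2$ is determinate. The function with the value $(j^4-k^4)(1+j^8+k^8)^2$ at the mass point $(j^4+k^4,j^8+k^8)$ has polynomial growth, and it is orthogonal to all polynomials. Hence $I(\mu)=\{1\}$. See Remark~\ref{rem:quartic} for the verification.
\end{ex}

A function $g\neq0$ which is orthogonal to the polynomials with respect to a determinate measure must be unbounded, and for $d=1$ it cannot even be square integrable. Our second result says that for $d\ge2$ it may grow as slowly as we please.

\begin{thm}\label{thm:main2}
Let $d\ge2$, and let $\omega\colon\R^d\to(0,\infty)$ satisfy $\omega(x)\to\infty$ for $|x|\to\infty$. There exist a discrete determinate measure $\mu\in\M(\R^d)$ with $\omega\mu\in\M(\R^d)$ and a function $g$ with $|g|=\omega$ on the support of $\mu$, such that
\[
\int Rg\,\dd\mu=0\qquad\text{for every polynomial } R.
\]
In particular, the polynomials are not dense in $L^1(\omega\mu)$.
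\end{thm}

\begin{cor}\label{cor:orlicz}
Let $d\ge2$, and let $\Phi\colon[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$ and $\Phi(t)/t\to\infty$ for $t\to\infty$. There is a determinate $\mu\in\M(\R^d)$ such that the polynomials in the Orlicz space $L^\Phi(\mu)$ are not dense in that space.
\end{cor}

These two results follow from Theorem~\ref{thm:fold}. They show that Naimark's observation is best possible in every dimension $d\ge2$.

Our method uses the reproducing kernel of an indeterminate problem in one variable. Berg and Szwarc \cite{B:S2} treat the coefficient matrix $\mathcal A$ of this kernel as an inverse of the infinite Hankel matrix $\mathcal H$. They estimate it through a triangular factor, whose normalized entries obey a recurrence with positive coefficients and stay bounded when the recurrence coefficients of the orthonormal polynomials increase rapidly. We apply the kernel to a planar measure, which is a damped version of the law of
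\[
\big(U+V,\;U^2+V^2\big),
\]
where $U$, $V$ are independent and are distributed according to two different N-extremal solutions of one indeterminate problem. Polynomials formed from the inverses of the finite sections of $\mathcal H$ locate the support of this measure and recover its masses. On the other hand, $U-V$ is orthogonal to every symmetric polynomial in $U$ and $V$.

Theorem~\ref{thm:main1} needs only the convergence of the finite inverses to $\mathcal A$, and any indeterminate problem can be used. Theorem~\ref{thm:main2} depends on the speed of this convergence, which we obtain in Section~\ref{sec:inverse} from the estimates of \cite{B:S2}.

Two other devices are borrowed. Symmetric functions were used by Koornwinder \cite{Ko} to pass from orthogonal polynomials in one variable to two variables. The double covering in Section~\ref{sec:fold} is modelled on the classical correspondence between Stieltjes problems and symmetric problems, cf.\ \cite{Ch}.

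Appendix~\ref{app} contains two results which are not used in the proofs. The first is the comparison with \cite{B:T} and \cite{Pe} quoted above. The second concerns the effect of slowly growing weights in one variable, and it solves an open problem from \cite{B:S3}.

\section{Preliminaries}\label{sec:prel}

Here we collect the facts about one variable which will be used. They can be found in \cite{Ak,Si}, and our notation is close to that of \cite{B:S2}.

Let $(s_n)$ be a Hamburger moment sequence of a probability measure with infinite support. The orthonormal polynomials
\[
P_n(z)=\sum_{k=0}^n\beta_{k,n}z^k,\qquad \beta_{n,n}>0,
\]
satisfy $P_0=1$, $P_{-1}=0$ and
\begin{equation}\label{eq:rec}
zP_n(z)=b_nP_{n+1}(z)+a_nP_n(z)+b_{n-1}P_{n-1}(z),\qquad b_n>0,\quad a_n\in\R.
\end{equation}
Conversely, any such coefficients come from a moment sequence. The problem is indeterminate if and only if $\sum|P_n({\rm i})|^2<\infty$, and then $\sum|P_n(z)|^2$ converges locally uniformly in $\C$. We assume this for the rest of the section and put
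\[
K_N(z,w)=\sum_{n=0}^NP_n(z)P_n(w),\qquad K(z,w)=\sum_{n=0}^\infty P_n(z)P_n(w).
\]
The coefficient matrix of $K_N$ is the inverse of $\mathcal H_N=\{s_{j+k}\}_{0\le j,k\le N}$, and the coefficient matrix of $K$ is $\mathcal A=\mathcal B\mathcal B^t$, where $\mathcal B=\{\beta_{k,n}\}$ is upper triangular, see \cite{B:S1,B:S2}. For $\lambda\in\R$ the remainder
\begin{equation}\label{eq:TN}
T_N(\lambda)=K(\lambda,\lambda)-K_N(\lambda,\lambda)=\sum_{n>N}P_n(\lambda)^2
\end{equation}
is therefore the quadratic form of $\mathcal A-\mathcal H_N^{-1}$ evaluated at $(1,\lambda,\lambda^2,\ldots)$. It decreases to $0$.

A solution $\nu$ is called N-extremal if the polynomials are dense in $L^2(\nu)$. There is a one-parameter family of such solutions, and they have the following properties.

\begin{prop}\label{prop:Next}
Let $\nu$ be an N-extremal solution with support $\Lambda$.
\begin{enumerate}\itemsep=0pt
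\item[$(i)$] The set $\Lambda$ is countably infinite, and $\sum_{\lambda\in\Lambda}(1+\lambda^2)^{-1}<\infty$.
\item[$(ii)$] The support of any other N-extremal solution is disjoint from $\Lambda$.
\item[$(iii)$] For $\lambda\in\Lambda$, the set of complex zeros of $(z-\lambda)K(z,\lambda)$ is $\Lambda$.
\end{enumerate}
\end{prop}

In fact, the supports are the zero sets of the non-trivial real linear combinations of the functions $B$, $D$ from the Nevanlinna matrix. These functions are of minimal exponential type, they have no common zeros, and $(z-w)K(z,w)=B(z)D(w)-D(z)B(w)$.

\begin{lem}\label{lem:norms}
Let $\nu$ be any solution, and let $\lambda\in\R$, $N\ge1$. Then
\begin{gather}
\int K_N(u,\lambda)^2\,\dd\nu(u)\le K(\lambda,\lambda),\qquad
\int\big(K(u,\lambda)-K_N(u,\lambda)\big)^2\,\dd\nu(u)=T_N(\lambda),\label{eq:norm1}\\
\int(u-\lambda)^2K_N(u,\lambda)^2\,\dd\nu(u)\le b_N^2\,T_{N-1}(\lambda).\label{eq:norm2}
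\end{gather}
If $\nu$ is N-extremal with support $\Lambda$, and if $\lambda\in\Lambda$, then
\begin{equation}\label{eq:norm3}
\int_{\Lambda\setminus\{\lambda\}}K_N(u,\lambda)^2\,\dd\nu(u)\le T_N(\lambda).
\end{equation}
\end{lem}

\begin{proof}
The series $\sum P_n(\lambda)P_n(u)$ converges both pointwise and in $L^2(\nu)$, so \eqref{eq:norm1} follows from orthonormality. By the Christoffel--Darboux formula
\[
(u-\lambda)K_N(u,\lambda)=b_N\big(P_{N+1}(u)P_N(\lambda)-P_N(u)P_{N+1}(\lambda)\big),
\]
the integral in \eqref{eq:norm2} equals $b_N^2\big(P_N(\lambda)^2+P_{N+1}(\lambda)^2\big)$. Finally, $K(\cdot,\lambda)$ vanishes on $\Lambda\setminus\{\lambda\}$ by Proposition~\ref{prop:Next}$(iii)$, so \eqref{eq:norm3} is a consequence of \eqref{eq:norm1}.
\end{proof}

\section{The symmetric square of an indeterminate problem}\label{sec:square}

Throughout this section and the next, $\nu_1$, $\nu_2$ are two different N-extremal solutions of an arbitrary indeterminate problem, and $\Lambda_1$, $\Lambda_2$ are their supports. The mass of a measure $\mu$ at a point $z$ is written $\mu(z)$, and $S_*\mu$ denotes the image of $\mu$ under a map $S$.

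Define
\[
S(u,v)=\big(u+v,\;u^2+v^2\big).
\]
Every $(x,y)\in\R^2$ equals $S(u,v)$ for a unique unordered pair of complex numbers $u$, $v$, which are either both real or conjugate. For an entire function $f$ with real Taylor coefficients we can therefore define a real function on $\R^2$ by
\[
f^{[2]}(x,y)=f(u)f(v),\qquad (x,y)=S(u,v).
\]
If $f$ is a polynomial, then so is $f^{[2]}$, by the fundamental theorem on symmetric polynomials. If $f_N\to f$ pointwise on $\C$, then $f_N^{[2]}\to f^{[2]}$ pointwise on $\R^2$.

\begin{defn}\label{def:Z}
We put
\[
Z=S(\Lambda_1\times\Lambda_2),\qquad m=S_*(\nu_1\otimes\nu_2),\qquad
\sigma=S_*\big((u-v)\,\dd\nu_1(u)\,\dd\nu_2(v)\big).
\]
\end{defn}

Since $\Lambda_1\cap\Lambda_2=\emptyset$, the map $S$ is injective on $\Lambda_1\times\Lambda_2$. Thus every $z\in Z$ can be written uniquely as
\[
z=(x,y)=S(u,v),\qquad u\in\Lambda_1,\quad v\in\Lambda_2,
\]
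and the letters $x$, $y$, $u$, $v$ have this meaning whenever we sum over $Z$. We have $m(z)>0$ and $\sigma(z)=(u-v)m(z)\ne0$. Bounded subsets of $Z$ are finite, and on $Z$
\begin{equation}\label{eq:elem}
y\ge0,\qquad |x|\le1+y,\qquad |u-v|\le1+y,\qquad (1+u^2)(1+v^2)\le(1+y)^2.
\end{equation}

\begin{lem}\label{lem:sum}
We have $\sum_{z\in Z}(1+y)^{-2}<\infty$, and
\[
\sum_{z\in Z}(1+y)^k\,m(z)^\varepsilon<\infty\qquad\text{for all}\quad k\ge0,\quad\varepsilon>0.
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:elem} and Proposition~\ref{prop:Next}$(i)$. Since $m$ has moments of all orders, $m(z)\le C_l(1+y)^{-l}$ for every $l$. Choosing $l$ with $\varepsilon l\ge k+2$ gives the second claim.
\end{proof}

\begin{lem}\label{lem:sigma}
All moments of the signed measure $\sigma$ vanish.
\end{lem}

\begin{proof}
If $R$ is a polynomial, then $(u-v)R(S(u,v))$ is an antisymmetric polynomial in $u$, $v$. Its integral with respect to $\nu_1\otimes\nu_1$ is therefore $0$, and $\nu_1\otimes\nu_2$ has the same moments as $\nu_1\otimes\nu_1$.
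\end{proof}

The measure $m$ is indeterminate, because $S_*(\nu_1\otimes\nu_1)$ has the same moments and gives no mass to $Z$. We shall see that division by a polynomial makes it determinate. We consider measures $\mu\in\M(\R^2)$ which satisfy
\begin{equation}\label{eq:damp}
\mu\le C(1+y)^{-2}\,m\qquad\text{for some}\quad C>0.
\end{equation}

\begin{prop}\label{prop:support}
Assume \eqref{eq:damp}. Every $\mu'\in\M(\R^2)$ with the same moments as $\mu$ is concentrated on $Z$.
\end{prop}

\begin{proof}
Fix $\lambda\in\Lambda_1$ and put
\[
f_N(u)=(u-\lambda)K_N(u,\lambda),\qquad f(u)=(u-\lambda)K(u,\lambda).
\]
We have $f_N(\lambda)=0$ and $(u-\lambda)^2\le(1+\lambda^2)(1+u^2)$ for real $u$. By \eqref{eq:norm3} and \eqref{eq:norm1},
\[
\int\frac{f_N(u)^2}{1+u^2}\,\dd\nu_1(u)\le(1+\lambda^2)T_N(\lambda),\qquad
\int\frac{f_N(v)^2}{1+v^2}\,\dd\nu_2(v)\le(1+\lambda^2)K(\lambda,\lambda).
\]
Since $f_N^{[2]}$ is a polynomial, \eqref{eq:damp} and \eqref{eq:elem} give
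\[
\int\big(f_N^{[2]}\big)^2\,\dd\mu'=\int\big(f_N^{[2]}\big)^2\,\dd\mu
\le C(1+\lambda^2)^2K(\lambda,\lambda)\,T_N(\lambda)\to0.
\]
By Fatou's lemma $f^{[2]}=0$ almost everywhere with respect to $\mu'$. In view of Proposition~\ref{prop:Next}$(iii)$, this means that for $\mu'$-almost every point $(x,y)=S(u,v)$ one of the two complex numbers $u$, $v$ lies in $\Lambda_1$.

Starting from a point of $\Lambda_2$, we see in the same way that one of them lies in $\Lambda_2$. The two sets are disjoint, so $(x,y)\in Z$.
\end{proof}

We next construct polynomials which single out a given point $z_0=S(\lambda_1,\lambda_2)$ of $Z$, where $\lambda_i\in\Lambda_i$. Since $\lambda_2\notin\Lambda_1$, Proposition~\ref{prop:Next}$(iii)$ shows that
\[
\gamma:=K(\lambda_1,\lambda_1)\,K(\lambda_1,\lambda_2)^2\,K(\lambda_2,\lambda_2)>0.
\]
Define
\begin{equation}\label{eq:EN}
F_N=K_N(\cdot,\lambda_1)^{[2]},\qquad G_N=K_N(\cdot,\lambda_2)^{[2]},\qquad E_N=\gamma^{-1}F_NG_N.
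\end{equation}

\begin{lem}\label{lem:EN}
The sequences $(F_N)$, $(G_N)$ converge in $L^2(m)$. The sequence $(E_N)$ converges to the indicator function $1_{z_0}$ pointwise on $Z$ and in $L^1(m)$.
\end{lem}

\begin{proof}
By \eqref{eq:norm1} the sequence $K_N(\cdot,\lambda_i)$ converges in $L^2(\nu_1)$ and in $L^2(\nu_2)$, so its tensor square converges in $L^2(\nu_1\otimes\nu_2)$. This is the first assertion, and it implies that $(E_N)$ converges in $L^1(m)$.

At a point of $Z$ the limit of $\gamma E_N$ is
\[
K(u,\lambda_1)\,K(v,\lambda_1)\,K(u,\lambda_2)\,K(v,\lambda_2).
\]
The first factor vanishes unless $u=\lambda_1$, and the last one vanishes unless $v=\lambda_2$. At $z_0$ the product equals $\gamma$.
\end{proof}

\begin{thm}\label{thm:det}
Every $\mu\in\M(\R^2)$ satisfying \eqref{eq:damp} is determinate. Its masses are obtained from its moments by
\begin{equation}\label{eq:inversion}
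\mu(z_0)=\lim_{N\to\infty}\int E_N\,\dd\mu,\qquad z_0\in Z.
\end{equation}
\end{thm}

\begin{proof}
Let $\mu'$ have the same moments as $\mu$. By Proposition~\ref{prop:support} it is concentrated on $Z$.

Since $\mu\le Cm$, Lemma~\ref{lem:EN} shows that $(F_N)$ and $(G_N)$ are Cauchy sequences in $L^2(\mu)$. The $L^2$-norm of a polynomial depends only on the moments, so they are also Cauchy sequences in $L^2(\mu')$. Hence $(E_N)$ converges in $L^1(\mu')$, and the limit must be the pointwise limit $1_{z_0}$. We get
\[
\mu'(z_0)=\lim_{N\to\infty}\int E_N\,\dd\mu'=\lim_{N\to\infty}\int E_N\,\dd\mu.
\]
This applies also to $\mu'=\mu$, and since $z_0\in Z$ is arbitrary, $\mu'=\mu$.
\end{proof}

\begin{rem}
The proof of Proposition~\ref{prop:support} exhibits $Z$ as the set of common zeros of two entire functions of $(x,y)$. Lemma~\ref{lem:sigma} may be regarded as an infinite analogue of the Euler--Jacobi formula for the common zeros of two polynomials.
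\end{rem}

\section{The possible sets of exponents}\label{sec:exp}

The polynomials $E_N$ give a sufficient condition for density, and the measure $\sigma$ gives an obstruction.

\begin{prop}\label{prop:test}
Let $\mu\in\M(\R^2)$ be concentrated on $Z$ with $\mu(z)>0$ for all $z\in Z$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $p\ge1$ and $\mu(z)\le Cm(z)^p$ on $Z$, then $p\in I(\mu)$.
\item[$(ii)$] If $p>1$, $p'=p/(p-1)$ and
\begin{equation}\label{eq:test}
\sum_{z\in Z}\Big((1+y)\,m(z)\,\mu(z)^{-1/p}\Big)^{p'}<\infty,
\end{equation}
then $p\notin I(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ The $\ell^p$-norm is dominated by the $\ell^1$-norm, so by Lemma~\ref{lem:EN}
\[
\int|E_N-1_{z_0}|^p\,\dd\mu\le C\bigg(\sum_{z\in Z}|E_N(z)-1_{z_0}(z)|\,m(z)\bigg)^p\to0.
\]
The functions $1_{z_0}$, $z_0\in Z$, span a dense subspace of $L^p(\mu)$.

$(ii)$ The non-zero function $g(z)=\sigma(z)/\mu(z)$ satisfies
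\[
\int|g|^{p'}\,\dd\mu=\sum_{z\in Z}\Big(|\sigma(z)|\,\mu(z)^{-1/p}\Big)^{p'},
\]
which is finite by \eqref{eq:elem} and \eqref{eq:test}. It is orthogonal to the polynomials by Lemma~\ref{lem:sigma}.
\end{proof}

\begin{thm}\label{thm:exp}
Let $1<r<\infty$. The measures on $Z$ with the masses
\[
\mu_1(z)=(1+y)^{-2}m(z),\qquad \mu_r(z)=m(z)^r,\qquad \tilde\mu_r(z)=\big((1+y)^3m(z)\big)^r
\]
are determinate, and
\[
I(\mu_1)=\{1\},\qquad I(\mu_r)=[1,r],\qquad I(\tilde\mu_r)=[1,r).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:sum} the function $(1+y)^km(z)^\varepsilon$ is bounded on $Z$ for all $k\ge0$, $\varepsilon>0$. Hence all three measures satisfy \eqref{eq:damp}, and they are determinate by Theorem~\ref{thm:det}.

For the same reason Proposition~\ref{prop:test}$(i)$ applies to $\mu_1$ with $p=1$, to $\mu_r$ with $p\le r$, and to $\tilde\mu_r$ with $p<r$.

For $\mu_1$ with $p>1$, and for $\mu_r$ with $p>r$, the terms in \eqref{eq:test} have the form $(1+y)^km(z)^\varepsilon$ with $\varepsilon>0$. For $\tilde\mu_r$ with $p=r$ they equal $(1+y)^{-2p'}$. In each case the series converges by Lemma~\ref{lem:sum}, so $p$ is not an exponent of density.
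\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The condition is necessary, because $I(\mu)$ is an interval containing $1$. For $d=2$ the bounded intervals are realized in Theorem~\ref{thm:exp}, and $[1,\infty)$ is realized by any measure with compact support.

For $d>2$ we place these measures on the plane $\R^2\times\{0\}$. This does not change $I(\mu)$. It also preserves determinacy, since a measure with $\int x_j^2\,\dd\mu=0$ for $j>2$ is concentrated on that plane.
\end{proof}

\begin{rem}\label{thm:quarticrem}\label{rem:quartic}
Up to a common normalizing factor, the measures
\[
\sum_{j=1,3,5,\ldots}\theta_j\,\delta_{j^4},\qquad \sum_{k=0,2,4,\ldots}\theta_k\,\delta_{k^4}
\]
are the Friedrichs and the Krein solution of an indeterminate Stieltjes problem with quartic birth and death rates. They were found by Berg and Valent \cite{B:V} and are given in this form in \cite[Section~4]{B:S3}. Both are N-extremal. Taking them as $\nu_1$, $\nu_2$, we see that the measure in Example~\ref{ex:quartic} is a constant multiple of $\mu_1$, and that the function given there is $\sigma(z)/\mu_1(z)$.
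\end{rem}

\begin{rem}
For a determinate measure on the line, the mass at a real point is the value of the Christoffel function there, cf.\ \cite{Ak}. This fails for $\mu_1$ at every mass point. If $g=\sigma/\mu_1$ and $R$ is a polynomial with $R(z_0)=1$, then Lemma~\ref{lem:sigma} and the Cauchy--Schwarz inequality on $Z\setminus\{z_0\}$ give
\[
\int R^2\,\dd\mu_1\ge\mu_1(z_0)+\frac{\sigma(z_0)^2}{\|g\|_{L^2(\mu_1)}^2}.
\]
This is why \eqref{eq:inversion} uses a product of two different polynomials and not a square.
\end{rem}

\section{Estimates of the inverse matrix for $b_n=q^{-n}$}\label{sec:inverse}

In this section and the next we fix $0<q<1$ and take
\[
a_n=0,\qquad b_n=q^{-n},\qquad n\ge0,
\]
in \eqref{eq:rec}. As usual $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$ for $0\le n\le\infty$.

The polynomial $P_n$ has the parity of $n$. Following \cite[Section~4]{B:S2}, we normalize the remaining entries of $\mathcal B$ by
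\[
v_{k,l}=(-1)^l\,b_0b_1\cdots b_{k-1}\,\beta_{k,k+2l},\qquad k,l\ge0.
\]
The next lemma is contained in the proof of \cite[Theorem~4.4]{B:S2}. We include the short argument.

\begin{lem}\label{lem:vkl}
For $k,l\ge0$ we have $0\le v_{k,l}\le q^l/(q^2;q^2)_l$.
\end{lem}

\begin{proof}
From \eqref{eq:rec} we get $v_{k,0}=1$ and $v_{0,l}=q^l$. Comparing the coefficients of $z^{k+1}$ in \eqref{eq:rec} with $n=k+2l$ gives
\[
v_{k+1,l}=q^{2l}v_{k,l}+q\,v_{k+1,l-1},\qquad k\ge0,\quad l\ge1.
\]
The coefficients are positive, and $q^l/(q^2;q^2)_l$ is a solution of this recurrence which does not depend on $k$. The claim follows by induction on $k+l$.
\end{proof}

\begin{prop}\label{prop:rate}
The moment problem is indeterminate, and
\begin{equation}\label{eq:rate}
b_N\,T_{N-1}(\lambda)\le\frac{\Theta(|\lambda|)^2}{1-q},\qquad\lambda\in\R,\quad N\ge1,
\end{equation}
where $\Theta$ is the entire function
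\[
\Theta(z)=\frac1{(q^2;q^2)_\infty}\sum_{k=0}^\infty q^{k(k-2)/2}z^k.
\]
\end{prop}

\begin{proof}
Since $b_0\cdots b_{k-1}=q^{-k(k-1)/2}$, Lemma~\ref{lem:vkl} gives
\[
|\beta_{k,n}|\le\frac{q^{k(k-1)/2}\,q^{(n-k)/2}}{(q^2;q^2)_\infty},\qquad0\le k\le n.
\]
Hence $|P_n(z)|\le q^{n/2}\,\Theta(|z|)$ for $z\in\C$. This proves indeterminacy, and summation over $n\ge N$ gives \eqref{eq:rate}.
\end{proof}

Thus the finite inverses $\mathcal H_N^{-1}$ approach $\mathcal A$ at the rate $1/b_N$, which is just enough to compensate for the factor $b_N^2$ in \eqref{eq:norm2}. We now choose two different N-extremal solutions $\nu_1$, $\nu_2$ of this problem and use the notation of Section~\ref{sec:square}. Recall that $|\sigma|=|u-v|\,m$.

\begin{prop}\label{prop:bounded}
For each $z_0\in Z$ the polynomials \eqref{eq:EN} satisfy
\[
\sup_{N\ge1}\int|E_N|\,\dd|\sigma|<\infty.
\]
\end{prop}

\begin{proof}
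Put $\kappa_N(u)=K_N(u,\lambda_1)K_N(u,\lambda_2)$. Then $\gamma E_N(S(u,v))=\kappa_N(u)\kappa_N(v)$. Since $|u-v|\le(1+|u|)(1+|v|)$, it suffices to show that
\begin{equation}\label{eq:kappa}
\sup_{N\ge1}\int(1+|u|)\,|\kappa_N(u)|\,\dd\nu_i(u)<\infty,\qquad i=1,2,
\end{equation}
and by symmetry we may take $i=1$.

By \eqref{eq:norm1} and the Cauchy--Schwarz inequality
\begin{equation}\label{eq:kappa0}
\int|\kappa_N|\,\dd\nu_1\le\big(K(\lambda_1,\lambda_1)K(\lambda_2,\lambda_2)\big)^{1/2}.
\end{equation}
It remains to bound $\int|u-\lambda_2|\,|\kappa_N(u)|\,\dd\nu_1(u)$. The contribution of the point $\lambda_1$ is bounded because of \eqref{eq:kappa0}. On the rest of $\Lambda_1$ we apply the Cauchy--Schwarz inequality to the factors $(u-\lambda_2)K_N(u,\lambda_2)$ and $K_N(u,\lambda_1)$. By \eqref{eq:norm2}, \eqref{eq:norm3} and \eqref{eq:rate},
\[
\int_{\Lambda_1\setminus\{\lambda_1\}}|u-\lambda_2|\,|\kappa_N(u)|\,\dd\nu_1(u)
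\le b_N\big(T_{N-1}(\lambda_2)\,T_N(\lambda_1)\big)^{1/2}
\le\frac{\Theta(|\lambda_1|)\,\Theta(|\lambda_2|)}{1-q}.
\]
This proves \eqref{eq:kappa}.
\end{proof}

As a consequence, no signed measure on $Z$ with vanishing moments decays faster than $\sigma$.

\begin{thm}\label{thm:minimal}
Let $\rho$ be a signed measure concentrated on $Z$ such that $\rho(z)/\sigma(z)\to0$ when $|z|\to\infty$ in $Z$. If all moments of $\rho$ vanish, then $\rho=0$.
\end{thm}

\begin{proof}
Fix $z_0\in Z$, and let $M$ be the supremum in Proposition~\ref{prop:bounded}. Given $\varepsilon>0$, choose a finite set $Z_0\subset Z$ containing $z_0$ such that $|\rho(z)|\le\varepsilon|\sigma(z)|$ outside $Z_0$. Since $\int E_N\,\dd\rho=0$, we have
\[
\bigg|\sum_{z\in Z_0}E_N(z)\rho(z)\bigg|\le\varepsilon\int|E_N|\,\dd|\sigma|\le\varepsilon M.
\]
By Lemma~\ref{lem:EN} the left-hand side tends to $|\rho(z_0)|$. As $\varepsilon$ is arbitrary, $\rho(z_0)=0$.
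\end{proof}

\section{Weights of arbitrarily slow growth}\label{sec:fold}

The measures which Theorem~\ref{thm:det} shows to be determinate are smaller than $|\sigma|$ by a power of $1+y$. We remove this gap by passing to a double covering of the plane, chosen so that the covering surface is again a plane.

Put
\[
Q(x,y)=x+(2+y)^6,\qquad \varphi(t,y)=\big(t^2-(2+y)^6,\;y\big),
\]
so that $Q(\varphi(t,y))=t^2$. By \eqref{eq:elem} we have on $Z$
\begin{equation}\label{eq:Q}
(1+y)^6\le Q(x,y)\le2(2+y)^6.
\end{equation}
Hence each $z=(x,y)\in Z$ has exactly two preimages under $\varphi$, namely $\big(\pm\sqrt{Q(z)},y\big)$. Let $W=\varphi^{-1}(Z)$. Bounded subsets of $W$ are finite. We define a signed measure $\tau$ on $W$ by
\begin{equation}\label{eq:tau}
\tau(t,y)=\frac{\sigma(\varphi(t,y))}{t},\qquad(t,y)\in W.
\end{equation}
It is non-zero at every point of $W$, and $|\tau|\in\M(\R^2)$ by \eqref{eq:Q}.

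\begin{thm}\label{thm:fold}
All moments of $\tau$ vanish. If $w\colon W\to(0,\infty)$ tends to $0$ at infinity, then the measure $w|\tau|$ is determinate.
\end{thm}

\begin{proof}
Both $t^2$ and $y$ are polynomials in the components of $\varphi$. Every polynomial in $(t,y)$ can therefore be written
\[
R_0\circ\varphi+t\,(R_1\circ\varphi)
\]
with polynomials $R_0$, $R_1$. The first term has integral $0$ with respect to $\tau$, because $\tau$ is odd in $t$. The second has the integral $2\int R_1\,\dd\sigma$, which is $0$ by Lemma~\ref{lem:sigma}.

Let $\mu=w|\tau|$. The function $w$ is bounded, so \eqref{eq:elem} and \eqref{eq:Q} give
\[
(\varphi_*\mu)(z)\le2\,(\sup w)\,\frac{|\sigma(z)|}{\sqrt{Q(z)}}\le2\,(\sup w)\,(1+y)^{-2}m(z),\qquad z\in Z.
\]
By Theorem~\ref{thm:det} the measure $\varphi_*\mu$ is determinate.

Suppose now that $\mu'\in\M(\R^2)$ has the same moments as $\mu$. Since $\varphi$ is a polynomial map, $\varphi_*\mu'$ has the same moments as $\varphi_*\mu$, and hence $\varphi_*\mu'=\varphi_*\mu$. It follows that $\mu'$ is concentrated on $W$ and that $\eta=\mu'-\mu$ satisfies
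\[
\eta(-t,y)=-\eta(t,y),\qquad(t,y)\in W.
\]
As $\mu'$ is non-negative at both points $(\pm t,y)$, we get
\begin{equation}\label{eq:eta}
|\eta(t,y)|\le\max\{\mu(t,y),\mu(-t,y)\}.
\end{equation}

Consider the signed measure $\rho=\varphi_*(t\eta)$ on $Z$. For $z=\varphi(t,y)$ we have $\rho(z)=2t\,\eta(t,y)$, so by \eqref{eq:tau} and \eqref{eq:eta}
\[
|\rho(z)|\le2\max\{w(t,y),w(-t,y)\}\,|\sigma(z)|.
\]
Thus $\rho(z)/\sigma(z)\to0$ at infinity. For every polynomial $R$ we also have
\[
\int R\,\dd\rho=\int t\,(R\circ\varphi)\,\dd\eta=0,
\]
because the moments of $\eta$ vanish. Theorem~\ref{thm:minimal} gives $\rho=0$. Since $t\ne0$ on $W$, we conclude that $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
As in the proof of Theorem~\ref{thm:main1}, we may assume $d=2$. On $W$ put
\[
\mu=|\tau|/\omega,\qquad g=\omega\sgn\tau.
\]
Then $\mu$ is determinate by Theorem~\ref{thm:fold}, and we have $\omega\mu=|\tau|$ and $g\mu=\tau$. The bounded function $\sgn\tau$ is orthogonal to the polynomials with respect to $\omega\mu$, so they are not dense in $L^1(\omega\mu)$.
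\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orlicz}]
Again let $d=2$. The conjugate function $\Psi(s)=\sup_{t\ge0}(st-\Phi(t))$ is finite and non-decreasing on $[0,\infty)$. Choose radii $0<L_1<L_2<\cdots$ tending to infinity such that
\[
\Psi(k+1)\,|\tau|\big(\{|\zeta|\ge L_k\}\big)\le2^{-k}.
\]
Put $\omega(\zeta)=1$ for $|\zeta|<L_1$ and $\omega(\zeta)=k+1$ for $L_k\le|\zeta|<L_{k+1}$. With $\mu$ and $g$ as in the previous proof,
\[
\int\Psi(|g|)\,\dd\mu\le\int\Psi(\omega)\,\dd|\tau|<\infty.
\]
By Young's inequality $f\mapsto\int fg\,\dd\mu$ is a bounded functional on $L^\Phi(\mu)$. It vanishes on the polynomials, but not on the indicator function of a point of $W$.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:main2} it is essential that the weight is given before the measure. For a fixed determinate $\mu$ there is always some $\omega\to\infty$ such that the polynomials are dense in $L^1(\omega\mu)$.

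To see this, let $(f_k)_{k\ge1}$ be dense in $C_c(\R^d)$ for the uniform norm, and choose polynomials $R_{k,n}$, $n\ge1$, with $\|f_k-R_{k,n}\|_{L^1(\mu)}\le4^{-k-n}$. Then $h=\sum_{k,n}2^{k+n}|f_k-R_{k,n}|$ is integrable. As in the last proof we can find $\omega\to\infty$ with $1\le\omega\le1+|x|$ and $\int h\omega\,\dd\mu<\infty$, and then $R_{k,n}\to f_k$ in $L^1(\omega\mu)$ for $n\to\infty$.
\end{rem}

\begin{rem}
The measures constructed in Sections~\ref{sec:exp} and~\ref{sec:fold} are discrete. We do not know whether a determinate measure with $I(\mu)=\{1\}$ can be absolutely continuous.
\end{rem}

\appendix
\section{Appendix}\label{app}

\subsection{Density for $p<2$ in the previously known cases}

The following simple argument explains why the earlier examples do not reach below the exponent $2$.

\begin{prop}\label{prop:known}
Let $\mu\in\M(\R^d)$. We have $[1,2)\subseteq I(\mu)$ in each of the following cases:
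\begin{enumerate}\itemsep=0pt
\item[$(i)$] the $d$ marginals of $\mu$ are determinate,
\item[$(ii)$] $\mu$ is determinate and rotation invariant.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases there are polynomials $\phi_1,\ldots,\phi_k$ such that the sets
\[
X_L=\{x\colon|\phi_i(x)|\le L,\ i=1,\ldots,k\}
\]
are compact and the polynomials in one variable are dense in each space $L^2((\phi_i)_*\mu)$.

In case $(i)$ we take the coordinates and use Riesz's theorem. In case $(ii)$ we take $\phi_1(x)=|x|^2$. The moments of a rotation invariant measure depend only on those of its image under $\phi_1$, so $(\phi_1)_*\mu$ is the only measure on $[0,\infty)$ with its moments. The corresponding symmetric measure on $\R$ is then determinate, see \cite[p.~333]{Ch}, and we apply Riesz's theorem to it and take even parts.

Fix $1\le p<2$ and $L>0$, and let $\mathcal E$ be the closure of the polynomials in $L^p(\mu)$. Suppose that $h$ is bounded and that $hR\in\mathcal E$ for all polynomials $R$. Choose polynomials $r_n\to1_{[-L,L]}$ in $L^2((\phi_i)_*\mu)$. Since $R\in L^{2p/(2-p)}(\mu)$, H\"older's inequality shows that
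\[
h\,r_n(\phi_i)\,R\to h\,1_{\{|\phi_i|\le L\}}\,R\qquad\text{in } L^p(\mu),
\]
so the limit belongs to $\mathcal E$. Starting from $h=1$, we get after $k$ steps that $1_{X_L}R\in\mathcal E$ for all $R$ and $L$. By Weierstrass' theorem $\mathcal E$ contains $C_c(\R^d)$.
\end{proof}

\subsection{Critical powers for N-extremal measures}

In one variable a weight of slow growth does not destroy the density of the polynomials for a determinate measure, but it can destroy determinacy. This is the subject of a recent question.

Let $\nu$ be an indeterminate measure on $\R$. By a theorem of M.~Riesz, $\nu$ is N-extremal if and only if $(1+x^2)^{-1}\nu$ is determinate. For such a measure Berg and Szwarc \cite{B:S3} introduce the number
\[
a(\nu)=\sup\big\{\alpha\in[0,1]\colon(1+x^2)^{-\alpha}\nu\ \text{is indeterminate}\big\}.
\]
They divide the indeterminate N-extremal measures into two classes: $\nu$ belongs to $A$ if $(1+x^2)^{-a(\nu)}\nu$ is indeterminate, and to $B$ if it is determinate. They pose the open problem whether both classes are non-empty.

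We show that they are, using measures on a geometric progression. Criteria of the following kind go back to Hamburger, and their general theory is due to Borichev and Sodin \cite{Bo:So}. Rapid increase of the mass points allows a direct proof.

\begin{lem}\label{lem:lattice}
Let $0<q<1$, let $(w_n)$ be a positive sequence of at most exponential growth, and put
\[
\nu_w=\sum_{n=0}^\infty w_n\,q^{n(n+1)}\,\delta_{q^{-n}}.
\]
If $\sum1/w_n<\infty$, then $\nu_w$ is indeterminate. If $w_n\to0$, then $\nu_w$ is determinate.
\end{lem}

\begin{proof}
The criterion $\sum|P_n({\rm i})|^2<\infty$ says that $\nu_w$ is indeterminate if and only if $R\mapsto R({\rm i})$ is bounded on the complex polynomials with the norm of $L^2(\nu_w)$. Put $\lambda_n=q^{-n}$ and $\Pi_N(z)=(z;q)_N$. Then $1\le|\Pi_N({\rm i})|\le(-1;q)_\infty$.

For $n<N$ we have
\[
|\lambda_n\Pi_N'(\lambda_n)|=q^{-n(n+1)/2}(q;q)_n(q;q)_{N-1-n}\ge q^{-n(n+1)/2}(q;q)_\infty^2.
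\]
If $N>\deg R$, Lagrange interpolation at $\lambda_0,\ldots,\lambda_{N-1}$ and the inequality $|{\rm i}-\lambda_n|\ge\lambda_n$ give
\[
|R({\rm i})|\le\frac{(-1;q)_\infty}{(q;q)_\infty^2}\sum_{n=0}^{\infty}|R(\lambda_n)|\,q^{n(n+1)/2}
\le\frac{(-1;q)_\infty}{(q;q)_\infty^2}\bigg(\sum_{n=0}^\infty\frac1{w_n}\bigg)^{1/2}\|R\|_{L^2(\nu_w)}.
\]
This proves the first assertion.

For $n\ge N$ we have $|\Pi_N(\lambda_n)|\le\prod_{j<N}q^{j-n}$, hence
\[
\Pi_N(\lambda_n)^2\,q^{n(n+1)}\le q^{(n-N)(n-N+1)}.
\]
Since $\Pi_N$ vanishes at $\lambda_0,\ldots,\lambda_{N-1}$, we get
\[
\int\Pi_N^2\,\dd\nu_w\le\Big(\sup_{n\ge N}w_n\Big)\sum_{l=0}^\infty q^{l(l+1)}.
\]
If $w_n\to0$, this tends to $0$ while $|\Pi_N({\rm i})|\ge1$, and the second assertion follows.
\end{proof}

\begin{thm}
For every $0\le a<1$ there is $\nu\in A$ with $a(\nu)=a$, and for every $0<a\le1$ there is $\nu\in B$ with $a(\nu)=a$.
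\end{thm}

\begin{proof}
Multiplication of $\nu_w$ by $(1+x^2)^{-\alpha}$ multiplies $w_n$ by $(1+q^{-2n})^{-\alpha}$.

For $0\le a<1$ take $w_n=(1+q^{-2n})^a(n+1)^2$. By Lemma~\ref{lem:lattice} the measure $(1+x^2)^{-\alpha}\nu_w$ is indeterminate exactly for $\alpha\le a$.

For $0<a\le1$ take $w_n=(1+q^{-2n})^a/(n+1)$. Now it is indeterminate exactly for $\alpha<a$.

In both cases it is indeterminate for $\alpha=0$ and determinate for $\alpha=1$, so $\nu_w$ is N-extremal.
\end{proof}

\end{document}
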